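\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}

\title[Minor-Closed, Dual-Closed Classes of Transversal Matroids]
{Minor-Closed, Dual-Closed Classes of Transversal Matroids: Connected
Flats and Tutte Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Computing the Tutte polynomial is $\#$P-hard for transversal
  matroids, but takes polynomial time for lattice path matroids and
  multi-path matroids, two subclasses that are closed under minors and
  duals.  This paper shows that these closure properties alone are
  enough: a single algorithm computes the Tutte polynomial in
  polynomial time on every minor-closed, dual-closed class of
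  transversal matroids.  The reason is structural.  For any
  presentation of a loopless matroid in such a class, each nontrivial
  connected flat is a component of what remains after deleting at most
  two sets of the presentation.  We also show that the connected
  members of these classes have spanning circuits, and that their
  connectivity can be found in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Colbourn, Provan, and Vertigan~\cite{cpv} proved that evaluating the
Tutte polynomial of a transversal matroid at a fixed algebraic point
$(x,y)$ is $\#$P-hard unless $(x-1)(y-1)=1$.  Closure under minors
does not remove the difficulty, since the problem is still hard for
bicircular matroids~\cite{gn}.  In contrast, there are polynomial-time
algorithms for lattice path matroids~\cite{lpm1} and, more generally,
for multi-path matroids~\cite{multi}.  Both classes are closed under
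minors and duals~\cite{lpm2,multi}, and both algorithms depend on
diagrams of lattice paths.  Other work on subclasses of transversal
matroids with these closure properties includes~\cite{ss,toft}.

Let $\mathcal{H}$ be the class of matroids $M$ such that every minor
of $M$ and every minor of $M^*$ is transversal.  This class is closed
under minors and duals, and it contains every class of transversal
matroids that is closed under both.  The main result of this paper,
Theorem~\ref{thm:main}, is that the Tutte polynomial of a matroid in
$\mathcal{H}$ can be computed in polynomial time from any
presentation.  No diagram and no ordering of the ground set is
involved.  Their place is taken by Theorem~\ref{thm:two}, which
extends to $\mathcal{H}$ a central idea of Bonin and de
Mier~\cite{lpm2}: two fundamental flats suffice to locate any
nontrivial connected flat of a connected lattice path matroid.

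Section~\ref{sec:back} collects the rank inequalities and the facts
about connectivity that we need.  Section~\ref{sec:flats} identifies a
configuration of three circuits that cannot occur in $\mathcal{H}$ and
uses it to describe the connected flats; it also treats spanning
circuits.  The algorithm for the Tutte polynomial is in
Section~\ref{sec:tutte}, and higher connectivity is the topic of
Section~\ref{sec:high}.  The last section shows that $\mathcal{H}$ is
far larger than the class of multi-path matroids.  It also discusses
minor-closed classes that are not closed under duals, whose
classification by complexity we do not settle.

Matroid notation follows~\cite{ox}, and we write $X-e$ and $X\cup e$
when removing or adding one element.  As in~\cite{lpm2}, a flat $F$ of
$M$ is \emph{connected} if it is nonempty and $M|F$ is connected, and
it is \emph{nontrivial} if it is dependent.  A set is \emph{cyclic} if
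it is a union of circuits.  A \emph{separator} is a set $X$ with
$r(X)+r(E(M)-X)=r(M)$, that is, a union of components.  We write $[r]$
for $\{1,2,\ldots,r\}$.

\section{Background}\label{sec:back}

Let $(A_1,A_2,\ldots,A_r)$ be a presentation of a transversal matroid
$M$.  Its \emph{incidence function} is given by
$n(X)=\{i\,:\,X\cap A_i\ne\emptyset\}$.  Thus $r(X)\leq|n(X)|$ for
every set $X$.  The results in this section are well known
(see~\cite{ing}); the short proofs are included for convenience.

\begin{lemma}\label{lem:cyclic}
  If $Z$ is cyclic, then $r(Z)=|n(Z)|$.  Also, each set $E(M)-A_i$ is
  a flat.
\end{lemma}

\begin{proof}
  For a circuit $C$, Hall's theorem gives $|n(C)|\leq|C|-1=r(C)$, so
  equality holds.  Suppose that $r(X)=|n(X)|$ and $r(Y)=|n(Y)|$.
  Match a subset of $X$ onto $n(X)$ and a subset of $Y$ onto $n(Y)$.
  The elements of $Y$ that are matched to $n(Y)-n(X)$ are not in $X$,
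  so adding those edges to the first matching shows that
  $r(X\cup Y)=|n(X\cup Y)|$.  This proves the first assertion.

  If a circuit $C$ met $A_i$ in just one element $e$, then the
  independent set $C-e$ would satisfy $|n(C-e)|\leq|C|-2$, which is
  impossible.  Hence $E(M)-A_i$ is closed.
\end{proof}

The next lemma is the three-set case of the inequalities of Mason and
Ingleton, together with its dual.

\begin{lemma}\label{lem:mi}
  Let $M$ be a matroid.
\begin{itemize}
\item[(a)] If $M$ is transversal and $Z_1,Z_2,Z_3$ are cyclic, then
  $$r(Z_1\cap Z_2\cap Z_3)\leq\sum_i r(Z_i)-\sum_{i<j}r(Z_i\cup Z_j)
  +r(Z_1\cup Z_2\cup Z_3).$$
\item[(b)] If $M^*$ is transversal and $G_1,G_2,G_3$ are flats of $M$,
  then
  $$r(G_1\cup G_2\cup G_3)\leq\sum_i r(G_i)-\sum_{i<j}r(G_i\cap G_j)
  +r(G_1\cap G_2\cap G_3).$$
\end{itemize}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:cyclic} and inclusion-exclusion, the right side in
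  part (a) is $|n(Z_1)\cap n(Z_2)\cap n(Z_3)|$, which is at least
  $|n(Z_1\cap Z_2\cap Z_3)|$.  For part (b), apply part (a) to the
  cyclic sets $E(M)-G_i$ of $M^*$ and substitute
  $r^*(X)=|X|-r(M)+r(E(M)-X)$.  The cardinalities cancel, as do the
  terms $r(M)$.
\end{proof}

We use three standard facts about connectivity~\cite{ox}.  First, two
distinct elements are in the same component if and only if some
circuit contains both.  Second, by a theorem of Tutte, if $N$ is
connected and $e$ is in $E(N)$, then $N\del e$ or $N/e$ is connected.
Third, the quantity $r(X)+r(Y)-r(X\cup Y)$ does not increase when $X$
is replaced by a subset.

\section{Connected Flats}\label{sec:flats}

In a lattice path matroid, a connected flat can be enlarged in only
two directions, toward the beginning or toward the end of the ground
set.  We first formulate this property without reference to an order,
and prove it for all of $\mathcal{H}$.  We then deduce the description
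of the connected flats.

\subsection{Tridents}\label{ssec:trident}

The configuration that we exclude is the following.

\begin{dfn}
  A \emph{trident} in a matroid is a triple of circuits that have a
  common element and of which none is contained in the closure of the
  union of the other two.
\end{dfn}

To pass tridents to minors, it is convenient to work with flats.
Throughout this subsection, $\{i,j,k\}$ is $\{1,2,3\}$.

\begin{lemma}\label{lem:flats}
  Let $G_1,G_2,G_3$ be flats of a matroid $M$.  Set
  $U=G_1\cap G_2\cap G_3$ and $L_i=G_j\cap G_k$.  Assume that $U$
  contains a nonloop, that $M|U$ is connected, and that $U$ is a
  separator of none of $M|L_1$, $M|L_2$, and $M|L_3$.  Then $M$ has a
  trident.
\end{lemma}

\begin{proof}
  Fix $f$ in $U$.  The component of $M|L_i$ that contains $U$ is
  larger than $U$, so some circuit $C_i\subseteq L_i$ contains $f$ and
  an element of $L_i-U$.  That element is not in $G_i$, whereas the
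  flat $G_i$ contains $C_j\cup C_k$.
\end{proof}

\begin{thm}\label{thm:trident}
  No matroid in $\mathcal{H}$ has a trident.
\end{thm}

\begin{proof}
  Let $M$ be a counterexample with as few elements as possible, and
  let $C_1,C_2,C_3$ be a trident with common element $f$.  No proper
  minor of $M$ has a trident.  Set $G_i=\cl(C_j\cup C_k)$ and define
  $U$ and $L_i$ as in Lemma~\ref{lem:flats}.  Note that
  $f\in C_i\subseteq L_i$ and $C_i\not\subseteq U$.  In particular,
  $f$ is a nonloop in $U$.  We show first that $M|U$ is connected,
  next that $U$ is $\{f\}$, and finally that this is impossible.

  Let $U_0$ be the component of $M|U$ that contains $f$, and let $D$
  be $U-U_0$.  The sets $G_i-D$ are flats of $M/D$ with intersection
  $U_0$, and $(M/D)|U_0=M|U_0$.  The circuit $C_i$ shows that $U_0$ is
  not a separator of $M|L_i$, that is,
  $r(U_0)+r(L_i-U_0)>r(L_i)$.  Subtracting $r(D)$ from both sides
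  shows that $U_0$ is not a separator of $(M|L_i)/D$.  By
  Lemma~\ref{lem:flats}, $M/D$ has a trident, so $D$ is empty.  Thus
  $M|U$ is connected and
  \begin{equation}\label{eq:nonsep}
    r(U)+r(L_i-U)\geq r(L_i)+1\qquad\text{for } i\in\{1,2,3\}.
  \end{equation}

  Assume that $|U|\geq2$, so that $U$ is cyclic and contains no loops.
  Let $e$ be any element of $U$.  Deleting $e$ changes none of the
  three ranks in inequality~(\ref{eq:nonsep}).  Hence, if $M|(U-e)$
  were connected, then Lemma~\ref{lem:flats}, applied to the flats
  $G_i-e$, would give a trident in $M\del e$.  Therefore $M|(U-e)$ is
  disconnected.  It follows that $|U|\geq3$ and that $(M|U)/e$ is
  connected, and so has no loops.  Since $e$ is arbitrary, $M|U$ is
  simple.

  Now apply Lemma~\ref{lem:flats} to the flats $G_i-e$ of $M/e$.  As
  $M/e$ has no trident, there is an $i$ for which $U-e$ is a separator
  of $(M|L_i)/e$.  With $K=L_i-U$, this says that
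  $$r(U)+r(K\cup e)=r(L_i)+1.$$
  Comparison with inequality~(\ref{eq:nonsep}) shows that $e$ is in
  $\cl(K)$, so there is a circuit $C$ with $e\in C\subseteq K\cup e$.
  Let $n$ be the incidence function of a fixed presentation of $M$.
  Since $C$ and $U$ are cyclic, Lemma~\ref{lem:cyclic} gives
  \begin{align*}
    |n(e)|\leq|n(C)\cap n(U)|&=r(C)+r(U)-r(C\cup U)\\
    &\leq r(K\cup e)+r(U)-r(L_i)=1.
  \end{align*}
  Thus each element of $U$ is in exactly one set of the presentation.
  Two elements of $U$ in the same set would be parallel, so these sets
  are distinct and $U$ is independent.  This contradiction shows that
  $U$ is $\{f\}$.

  The sets $G_i-f$ are flats of $M\del f$, and no element is in all
  three.  Because $f$ is in each circuit $C_i$, we have
  \begin{gather*}
    r(G_i-f)=r(C_j\cup C_k),\qquad r(L_i-f)\geq r(C_i),\\
    r\bigl((G_1\cup G_2\cup G_3)-f\bigr)=r(C_1\cup C_2\cup C_3).
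  \end{gather*}
  The dual of $M\del f$ is transversal, so part (b) of
  Lemma~\ref{lem:mi} gives
  $$\sum_i r(C_i)-\sum_{i<j}r(C_i\cup C_j)+r(C_1\cup C_2\cup C_3)\leq0.$$
  By part (a) of that lemma, applied to $M$, the left side is at least
  $r(C_1\cap C_2\cap C_3)$, which is positive.  This contradiction
  completes the proof.
\end{proof}

\subsection{Locating the Connected Flats}\label{ssec:locate}

In this subsection $M$ is a loopless transversal matroid with
presentation $(A_1,A_2,\ldots,A_r)$.  For $I\subseteq[r]$, let
$$X_I=E(M)-\bigcup_{i\in I}A_i.$$
By Lemma~\ref{lem:cyclic}, $X_I$ is a flat, so the components of
$M|X_I$ are connected flats of $M$.  Every nontrivial connected flat
$F$ arises in this way.  Indeed, $r(F)=|n(F)|$, so any element $e$
with $n(e)\subseteq n(F)$ is in $F$; hence $F$ is $X_I$ for
$I=[r]-n(F)$.  The next theorem, which is the main structural result
of the paper, says that for matroids in $\mathcal{H}$ two sets are
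always enough.

\begin{thm}\label{thm:two}
  If $M$ is in $\mathcal{H}$, then each nontrivial connected flat of
  $M$ is a component of $M|X_I$ for some set $I$ with $|I|\leq2$.
\end{thm}

\begin{proof}
  Let $F$ be a nontrivial connected flat, fix $f$ in $F$, and let $I$
  be a minimal set for which $F$ is a component of $M|X_I$.  For $i$
  in $I$, the component of $M|X_{I-i}$ that contains $F$ is larger
  than $F$.  It therefore does not lie in $X_I$, so it meets $A_i$.
  Thus some circuit $C_i\subseteq X_{I-i}$ contains $f$ and meets
  $A_i$.  The flat $E(M)-A_i$ contains $C_j$ for all $j$ in $I-i$, but
  it does not contain $C_i$.  If $I$ had three elements, the
  corresponding circuits would form a trident, contrary to
  Theorem~\ref{thm:trident}.
\end{proof}

Two sets can be necessary, as is shown by the middle line of a chain
of three $3$-point lines joined by parallel connections at distinct
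points.  Since a nontrivial component has at least two elements, we
get the following bound.

\begin{cor}\label{cor:count}
  A loopless matroid in $\mathcal{H}$ of rank $r$ on $m$ elements has
  at most $\frac{m}{2}\bigl(1+r+\binom{r}{2}\bigr)$ nontrivial
  connected flats.
\end{cor}

The conclusion of Theorem~\ref{thm:two} can be tested without knowing
whether $M$ is in $\mathcal{H}$.  Let $\mathcal{F}_s$ be the
collection of nontrivial components of the matroids $M|X_I$ with
$|I|\leq s$.

\begin{lemma}\label{lem:test}
  If $\mathcal{F}_3=\mathcal{F}_2$, then $\mathcal{F}_2$ contains all
  nontrivial connected flats of $M$.
\end{lemma}

\begin{proof}
  Let the nontrivial connected flat $F$ be a component of $M|X_I$,
  with $|I|$ as small as possible.  Assume that $I$ has a $3$-element
  subset $I'$, and let $F'$ be the component of $M|X_{I'}$ that
  contains $F$.  By hypothesis, $F'$ is a component of $M|X_{I''}$ for
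  some $I''$ with $|I''|\leq2$.  Let $J$ be $(I-I')\cup I''$, so that
  $F\subseteq X_J$.  The component of $M|X_J$ that contains $F$ is a
  connected subset of $X_{I''}$, so it lies in $F'$, and hence in
  $X_{I'}\cap X_{I-I'}=X_I$.  It is therefore $F$.  This contradicts
  the choice of $I$ because $|J|<|I|$.
\end{proof}

\subsection{Spanning Circuits}\label{ssec:span}

Connected lattice path matroids and multi-path matroids have spanning
circuits~\cite{lpm2,multi}.  This property, too, follows from closure
under minors and duals.

\begin{thm}\label{thm:span}
  Every connected matroid in $\mathcal{H}$ with at least two elements
  has a spanning circuit.
\end{thm}

\begin{proof}
  Let $C$ be a largest circuit of such a matroid $M$, and assume that
  $F=\cl(C)$ is not $E(M)$.  Some circuit $C'$ meets both $F$ and its
  complement.  Let $D\subseteq C'-F$ be a circuit of $M/F$.  Then $D$
  is independent in $M$, and $|D|\geq2$ because $F$ is a flat.

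  The matroid $N=M|(C\cup D)$ has nullity $2$ and no isthmuses, so its
  circuits are the complements of the parallel classes of the rank-$2$
  matroid $N^*$.  One class is $D$.  As $D$ is not a circuit, there
  are at least two more.  A class with one element would give a
  circuit of size $|C|+|D|-1$, which exceeds $|C|$.  Thus $N^*$ has
  three pairwise disjoint $2$-circuits whose unions in pairs all have
  rank $2$.  These violate part (a) of Lemma~\ref{lem:mi}, although
  $N^*$ is transversal.
\end{proof}

\section{Tutte Polynomials}\label{sec:tutte}

Eberhardt~\cite{eber} showed how to compute the Tutte polynomial from
the lattice of cyclic flats.  That is not enough here, since even a
lattice path matroid can have exponentially many cyclic flats.  To
reduce to connected flats we take logarithms.  This is the familiar
device of cluster expansions; for its algorithmic use on graphs,
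see~\cite{pr}.  A related algorithm for graphs, whose running time is
governed by the number of connected sets of vertices, is given
in~\cite{bhkk}.

Let $M$ be a loopless matroid of rank $r$ on $m$ elements.  For a flat
$F$, set
$$Z_F=\sum_{A\subseteq F}u^{|A|}v^{r(A)}.$$
The coefficients of $Z_{E(M)}$ count the subsets of each size and
rank, so the Tutte polynomial is obtained from them in polynomial
time.  Since $M$ has no loops, $Z_F$ is $1$ plus a multiple of $v$.
Thus $\log Z_F$ is defined in the ring $\mathbb{Q}[u][[v]]$.  For a
nonempty flat $G$, define
\begin{equation}\label{eq:c}
  c_G=\sum_{s\geq1}\frac{(-1)^{s-1}}{s}\sum_{(Y_1,\ldots,Y_s)}\
  \prod_{i=1}^s u^{|Y_i|}v^{r(Y_i)},
\end{equation}
where the inner sum is over the sequences of nonempty sets with
$\cl(Y_1\cup\cdots\cup Y_s)=G$.

\begin{lemma}\label{lem:log}
  The series $c_G$ is divisible by $v^{r(G)}$.  For each flat $F$,
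  \begin{equation}\label{eq:log}
    \log Z_F=\sum_G c_G,
  \end{equation}
  where $G$ ranges over the connected flats that are contained in $F$.
\end{lemma}

\begin{proof}
  The first assertion holds since $\sum_i r(Y_i)\geq r(G)$ in each
  term of equation~(\ref{eq:c}).  Expanding the logarithm and grouping
  terms by the closure of the union gives equation~(\ref{eq:log}) with
  $G$ ranging over all nonempty flats in $F$.  It remains to show that
  $c_G=0$ if $G$ is disconnected, which we do by induction on $r(G)$.
  Let $M|G$ be the direct sum of its restrictions to the nonempty
  flats $G_1$ and $G_2$.  Then $Z_G=Z_{G_1}Z_{G_2}$, and each
  connected flat in $G$ lies in exactly one of $G_1$ and $G_2$.  By
  the induction hypothesis,
  $\log Z_G=c_G+\log Z_{G_1}+\log Z_{G_2}$, so $c_G=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
  There is a polynomial-time algorithm that, given a presentation of a
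  transversal matroid $M$, either computes the Tutte polynomial of $M$
  or correctly reports that $M$ is not in $\mathcal{H}$.  In
  particular, the Tutte polynomial can be computed in polynomial time
  on every minor-closed, dual-closed class of transversal matroids.
\end{thm}

\begin{proof}
  Each loop contributes a factor $y$ to the Tutte polynomial, so we
  may assume that $M$ has no loops.  Ranks can be found by bipartite
  matching.  The components of a restriction can be found from the
  fundamental circuits of one of its bases.  Thus $\mathcal{F}_2$ and
  $\mathcal{F}_3$ can be listed in polynomial time.  If they differ,
  then $M$ is not in $\mathcal{H}$, by Theorem~\ref{thm:two}.
  Otherwise, by Lemma~\ref{lem:test}, the connected flats of $M$ are
  the members of $\mathcal{F}_2$ and the one-element flats.

  Work modulo $v^{r+1}$, and treat the connected flats in order of
  increasing rank.  When we reach the flat $F$, of rank $d$, we know
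  the sum $S_F$ of the series $c_G$ over the connected flats $G$ that
  are properly contained in $F$.  Lemma~\ref{lem:log} gives
  $$Z_F\equiv\exp(S_F)\pmod{v^{d}}.$$
  This determines the coefficients of $v^0,v^1,\ldots,v^{d-1}$ in
  $Z_F$.  The polynomial $Z_F$ has degree $d$ in $v$ and equals
  $(1+u)^{|F|}$ at $v=1$, so the remaining coefficient is determined
  too.  We then obtain $c_F$ as $\log Z_F-S_F$.  When this process
  ends, $Z_{E(M)}$ is the product of the polynomials $Z_F$ over the
  components $F$ of $M$.

  It remains to bound the size of the numbers.  Only terms of
  equation~(\ref{eq:c}) with $s\leq r$ survive modulo $v^{r+1}$, and
  there are at most $r2^{mr}$ of them for all flats $G$ together.
  Hence each series $c_G$ and $S_F$ has degree at most $mr$ in $u$,
  and its coefficients have absolute value at most $r2^{mr}$ and
  denominators that divide $r!$.  A truncated exponential or logarithm
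  requires at most $r$ multiplications of truncated series.  All
  numbers that occur therefore have polynomially many digits.
\end{proof}

The algorithm applies without change when the variable $u^{|A|}$ is
replaced by $u^{|A|}\prod_{e\in A}w_e$ for given rational weights
$w_e$; the value of $Z_F$ at $v=1$ is then $\prod_{e\in F}(1+uw_e)$.
Thus, for instance, the probability that a random subset spans a
matroid in $\mathcal{H}$ can be computed in polynomial time when the
elements are chosen independently with arbitrary rational
probabilities.

\section{Higher Connectivity}\label{sec:high}

The connectivity of a lattice path matroid can be read from its
fundamental flats~\cite[Section 7]{lpm2}.  We use a similar reduction
to treat $\mathcal{H}$.  For $X\subseteq E(M)$, let
$\kappa(X)=r(X)+r(E(M)-X)-r(M)$.  The connectivity $\lambda(M)$ is the
least value of $\kappa(X)+1$ over the sets $X$ for which both $X$ and
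its complement have more than $\kappa(X)$ elements.  Note that
$\kappa(X)=r(X)+r^*(X)-|X|$.  Hence $|X|>\kappa(X)$ if and only if $X$
is dependent in $M$ or in $M^*$.

\begin{lemma}\label{lem:conn}
  If $M$ is connected and not uniform, then $\lambda(M)$ is the least
  value of $\kappa(F)+1$ over the proper nontrivial connected flats
  $F$ of $M$.
\end{lemma}

\begin{proof}
  Such flats exist, since $M$ has a nonspanning circuit.  Each is
  dependent and its complement contains a cocircuit, so
  $\lambda(M)\leq\kappa(F)+1$.

  Conversely, let $X$ and its complement $Y$ both have more than
  $\kappa(X)$ elements.  We must find a flat $F$ of the stated type
  with $\kappa(F)\leq\kappa(X)$.  Assume first that one of the two
  sets, say $X$, is dependent and does not span $M$.  Let $F$ be a
  nontrivial component of $M|\cl(X)$.  Replacing $X$ by $\cl(X)$ does
  not increase $\kappa$.  Neither does replacing $\cl(X)$ by $F$,
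  since this lowers the rank by $r(\cl(X)-F)$ and raises the rank of
  the complement by at most that amount.

  We may now assume that each of $X$ and $Y$ is independent or
  spanning.  If one is independent, then it is dependent in $M^*$, so
  the other does not span and hence is also independent.  Thus both
  sets are independent or both span, and $\kappa(X)$ is $r(M^*)$ or
  $r(M)$.  Since $\kappa(F)\leq\min\{r(M),r(M^*)\}$ for every set $F$,
  any proper nontrivial connected flat will do.
\end{proof}

The closure of a circuit is a nontrivial connected flat, and every
nontrivial flat $F$ contains a circuit with at most $r(F)+1$ elements.
The girth of a loopless matroid is therefore one more than the least
rank of a nontrivial connected flat.  The connectivity of uniform
matroids is known~\cite{ox}, so Theorem~\ref{thm:two} and
Lemma~\ref{lem:conn} have the following consequence.

\begin{thm}\label{thm:conn}
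  The girth and the connectivity of a matroid in $\mathcal{H}$ can be
  computed in polynomial time from any presentation.
\end{thm}

\section{The Scope of the Results}\label{sec:scope}

A multi-path matroid is specified by a cyclic order, the first
elements and the last elements of an antichain of intervals, and one
cyclic shift that pairs them.  Hence there are only $2^{O(m\log m)}$
multi-path matroids on an $m$-element set.  The class $\mathcal{H}$ is
much larger.

\begin{thm}\label{thm:large}
  For even $m$, the class $\mathcal{H}$ contains at least
  $2^{(1/8-o(1))m^2}$ matroids on an $m$-element set.
\end{thm}

\begin{proof}
  Let $\mathcal{A}$ be a collection of some, but not all, of the
  $r$-subsets of a set $E$.  Assume that each subcollection
  $\mathcal{K}$ with at least two members satisfies
  \begin{equation}\label{eq:family}
    \Bigl|\bigcap\mathcal{K}\Bigr|\leq r-|\mathcal{K}|
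    \qquad\text{and}\qquad
    \Bigl|E-\bigcup\mathcal{K}\Bigr|\leq|E|-r-|\mathcal{K}|.
  \end{equation}
  Then $|\mathcal{A}|\leq r$.  Consider the set system that consists
  of the complements of the members of $\mathcal{A}$ and
  $r-|\mathcal{A}|$ copies of $E$.  By Hall's theorem and the first
  inequality, its transversals are exactly the $r$-subsets that are
  not in $\mathcal{A}$.

  The transversal matroids obtained in this way form a dual-closed
  class, since taking complements interchanges the two inequalities.
  Contracting a nonloop $e$ replaces $\mathcal{A}$ by
  $\{H-e\,:\,e\in H\in\mathcal{A}\}$ and $r$ by $r-1$, which preserves
  both inequalities.  By duality the class is also closed under
  deleting elements that are not isthmuses.  Every single-element
  minor is of one of these two types, so the class lies in
  $\mathcal{H}$.

  Now let $|E|=m=2r$, and choose $s=\lfloor r/4\rfloor$ subsets of
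  size $r$ independently and uniformly at random.  With probability
  tending to $1$, any two of them share at most $3r/4$ elements, and
  hence so do their complements.  In that case the sets are distinct
  and condition~(\ref{eq:family}) holds.  This gives at least
  $(1-o(1))\binom{2r}{r}^s/s!$ matroids.
\end{proof}

Closure under duals cannot be dropped from Theorem~\ref{thm:main}
unless $\#$P-hard problems can be solved in polynomial time, as
bicircular matroids show~\cite{gn}.  Corollary~\ref{cor:count} also
fails for that class.  For instance, $M(K_{2,t})$ is the bicircular
matroid of a star with a loop at each of its $t$ leaves, and the union
of any two or more of its series pairs is a connected flat.  The Tutte
polynomial of this matroid is easy to compute, so counting connected
flats does not by itself separate the easy minor-closed classes from
the hard ones.  We leave open the problem of determining exactly which
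minor-closed classes of transversal matroids admit a polynomial-time
algorithm.  In particular, we do not know whether it suffices to
exclude the bicircular matroid of one planar graph.

\end{document}
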